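# Highly relativistic limit of Mathisson-Papapetrou equations and instability of circular orbits of spinning particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Essentially nongeodesic motions that follow from the exact Mathisson-Papapetrou (MP) equations with the Mathisson-Pirani condition are classified in an arbitrary spacetime. A nowhere geodesic null curve is a limit of MP world lines if and only if it is an extremal of the pseudo-arclength. The Lorentz factor then obeys $\gamma^2\simeq m\rho/S_0$, where $\rho$ is the radius of curvature of the path relative to a light ray. An exact equation is derived for planar perturbations of equatorial circular orbits in Kerr's background. It shows that all sufficiently fast orbits of this type are exponentially unstable, for every $|a|\le M$ and every magnitude of the spin. The same is proved for the nonequatorial orbits around a nonrotating or slowly rotating black hole. The locus of the highly relativistic nonequatorial orbits is given in closed form for all $|a|\le M$.

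## I. Introduction

The equations of a spinning test body were derived in [1, 2]. Under the condition of [1, 3], they have solutions far from any geodesic even at very small spin, provided the velocity is close to that of light. Plyatsko, Fenyk and Stefanyshyn collected these solutions in [4], following [5–7]. They described equatorial circular orbits, nonequatorial "hovering" orbits, and numerical examples of noncircular motion. Exact relations for hovering in the Schwarzschild-de Sitter background were given later in [8]. Equatorial orbits were also treated in [9]. The helical motions, the momentum-velocity relation and the Hamiltonian for this supplementary condition were clarified in [10–12].

Two questions remain. First, which nongeodesic highly relativistic motions are possible in general, without any symmetry? Second, can any of the circular orbits be stable? Instability of the equatorial orbits is asserted in the conclusions of [7], but no perturbation analysis is given there. The stability studies [13–16] use the Tulczyjew-Dixon condition or the linear spin approximation, and so do not cover these orbits.

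There are precedents for the answer to the first question. Spinning particles on nongeodesic null lines in flat spacetime go back to Weyssenhoff and Raabe [17]. Nersessian and Ramos [18] showed that the pseudo-arclength action in Minkowski spacetime describes a massive spinning particle. In curved spacetime, the usual massless form of the MP equations gives null geodesics [19], and nongeodesic massless models are discussed in [20]. Here we prove that, in any spacetime, the extremals of the pseudo-arclength are exactly the nongeodesic null limits of the massive MP equations (Sec. III). The second question is treated in Secs. IV and V.

## II. Two representations of MP equations

We use the signature $(-,+,+,+)$ and units $c=G=1$. We write
$$(A\wedge B)^{\mu\nu}=A^\mu B^\nu-B^\mu A^\nu,\qquad (SA)^\mu=S^{\mu\nu}A_\nu,\qquad \mathcal R(S)^{\mu}{}_{\nu}=\tfrac12R^\mu{}_{\nu\rho\sigma}S^{\rho\sigma},$$
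and $D$ is the covariant derivative along the world line. In any parametrization, the MP equations with the Mathisson-Pirani condition are
$$DP=-\mathcal R(S)\dot x,\qquad DS=P\wedge\dot x,\qquad S\dot x=0. \tag{1}$$
Let $\tau$ be the proper time and $u$ the 4-velocity. The mass $m=-P\cdot u$ and the spin $S_0=(\frac12S_{\mu\nu}S^{\mu\nu})^{1/2}$ are constant, and we take both positive. It follows from (1) that
$$P=mu+S\,Du/d\tau. \tag{2}$$

### A. Polynomial representation

The operator $-S^2/S_0^2$ projects on the plane of $S$. Hence (2) gives the relation $S_0^2mu=(S_0^2+S^2)P$ of [11]. We put
$$p=\frac{P}{\sqrt{mS_0}},\qquad Z=\frac{S}{\sqrt{mS_0}},\qquad \ell=\frac{S_0}{m},\qquad \sigma=\frac{\tau}{\sqrt\ell}. \tag{3}$$
Then $\ell=\frac12Z_{\mu\nu}Z^{\mu\nu}$, and (1) becomes
$$\frac{dx}{d\sigma}=k\equiv(\ell+Z^2)p,\qquad Dp=-\mathcal R(Z)k,\qquad DZ=p\wedge k, \tag{4}$$
$$Z\wedge Z=0,\qquad p\cdot k=-1. \tag{5}$$
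System (4) contains no parameter and is polynomial in $p$ and $Z$. Conditions (5) define a smooth manifold $\mathcal C$, including its points with $\ell=0$.

The flow preserves $\mathcal C$. Indeed, the product ${}^*\!Z\,Z$ is a multiple of the identity, so $p\cdot{}^*\!Zk=0$ and ${}^*\!Z_{\mu\nu}Z^{\mu\nu}$ is constant. When this constant vanishes, $Z^3=-\ell Z$, and therefore $Zk=0$. Then
$$D\ell=2p\cdot Zk=0,\qquad D(p\cdot k)=2k\cdot Dp+2p^2\,k\cdot Zp=0.$$
Also $k^2=\ell\,p\cdot k=-\ell$. Thus every solution on $\mathcal C$ with $\ell>0$ is an exact MP solution with $u=k/\sqrt\ell$.

### B. Variational representation of equatorial motions

Let the world line lie in the plane of a reflection symmetry, with the spin orthogonal to this plane. Then $S=S_0\,e_1\wedge e_2$, where $(u,e_1,e_2)$ is an orthonormal frame tangent to the equatorial hypersurface. With $P$ from (2), the last two equations of (1) hold identically.

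Under a displacement $Y$ of the world line we have, up to a total derivative,
$$\delta\big[(m+S_0\,e_1\cdot De_2)\,d\tau\big]=\big[-P\cdot DY+Y\cdot\mathcal R(S)u\big]d\tau .$$
So the exact equatorial motions are the extremals of
$$\int(1+\ell\,e_1\cdot De_2)\,d\tau. \tag{6}$$
This action is known from three-dimensional gravity [21].

## III. Highly relativistic solutions in an arbitrary background

### A. Solutions with $\ell=0$

At $\ell=0$ the bivector $Z$ is null, and $k=Z^2p$ lies along its null direction. Hence $Z=e\wedge k$ with $e\cdot k=0$. By (5), $Z^2p=e^2k$, so $e^2=1$.

Let us differentiate $k=Z^2p$. The terms $(DZ)Zp$ and $Z^2Dp$ vanish, and there remains
$$Dk=Z(DZ)p=-Zp=e+(e\cdot p)k.$$
Together with the last equation of (4), this gives
$$Z=Dk\wedge k,\qquad p=D^2k+\lambda k \tag{7}$$
for some function $\lambda$. The equation for $p$ takes the form
$$D^3k+D(\lambda k)+\mathcal R(Dk\wedge k)k=0,\qquad k^2=0,\qquad (Dk)^2=1. \tag{8}$$
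Its component along $Dk$ fixes $\lambda$. Conversely, any solution of (8) gives a solution of (4), (5) through (7).

The pseudo-arclength of a null curve is
$$\sigma=\int(D\dot x\cdot D\dot x)^{1/4}, \tag{9}$$
and it does not depend on the parameter. We vary $2\sigma-\frac12\int\lambda\dot x^2$ about a curve parametrized by $\sigma$. Since $\delta(Dk)=D^2Y+\mathcal R(Y\wedge k)k$, integration by parts gives exactly (8). Thus (8) describes the extremals of (9) under the constraint $\dot x^2=0$.

### B. Exact solutions near a given extremal

At the initial point of an extremal, choose a null vector $\bar k$ with $\bar k\cdot k=-1$ and $\bar k\cdot Dk=0$. The bivector
$$Z_\ell=Dk\wedge(k-\tfrac12\ell\bar k)$$
is simple and has the invariant $\ell$. Multiplying $p$ by a factor $1+O(\ell)$ restores (5).

These initial data depend smoothly on $\ell$, and so do the solutions of (4). Every compact arc of an extremal is therefore approximated by exact timelike MP solutions, with error $O(\ell)$ in each derivative.

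### C. Absence of other limits

Now take any sequence of future-directed MP solutions, with no assumption on their masses or spins. Suppose that the world lines converge in $C^1$, on a compact parameter interval, to a smooth regular null curve. Suppose this curve is nowhere geodesic, that is, $D\dot x$ is never parallel to $\dot x$. We parametrize it by (9) and call its tangent $k$.

Along a given curve, equations (1) are linear in $(P,S)$. We may therefore scale the initial values of $(P,S)$ to unit coordinate norm. A subsequence then converges uniformly to a nonzero solution $(P,S)$ of (1) along the null curve, with $P\cdot k\le0$.

The condition $Sk=0$ gives $S=w\wedge k+c\,Dk\wedge e$. Here $w\cdot k=0$, and $e$ is a unit vector orthogonal to $k$ and $Dk$. Differentiating $Sk=0$ gives $S\,Dk=(P\cdot k)k$, which forces $c=0$. The exterior product of the spin equation with $k$ gives $w\wedge Dk\wedge k=0$. Hence
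$$S=\mu\,Dk\wedge k,\qquad P=\mu'Dk+\mu D^2k+\tilde\lambda k .$$

It follows that $P\cdot k=-\mu$ and $P\cdot Dk=\mu'$. Since $k\cdot DP=0$, we obtain $-\mu'=\mu'$, so $\mu$ is constant. If $\mu=0$, then $P=\tilde\lambda k$ is nonzero and parallel transported, which is impossible on a nongeodesic curve. Thus $\mu>0$, and the curve satisfies (8).

Moreover, along the subsequence
$$m^2S_0^2=-P\cdot(S_0^2+S^2)P\to\mu^4 .$$
So the variables (3) converge to (7). This limit is fixed by the curve, and hence the whole sequence converges. In particular $\ell\to0$ and $\sqrt\ell\,u\to k$. We have proved the following.

**Result 1.** *In any smooth spacetime, a compact arc of a smooth, nowhere geodesic null curve is a $C^1$ limit of MP world lines if and only if it satisfies (8). Along every approximating sequence, $S_0/m\to0$ and $(p,Z)$ tends to (7). The Lorentz factor relative to any observer $n$ satisfies*
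$$\frac{S_0}{m}\,\gamma^2\to\rho\equiv(k\cdot n)^2. \tag{10}$$

If the tangent is normalized by $\dot x\cdot n=-1$, then $|D\dot x|=1/\rho$. So $\rho$ is the radius of curvature of the path relative to the tangent light ray. The law $\gamma^2\propto1/S_0$, found in [4] for circular orbits, thus holds for all these motions.

### D. Consequence for circular orbits

By a circular orbit we mean a solution with constant $r$, $\theta$ and constant coordinate components of $P$ and $S$. It is an equilibrium of (4) on $\mathcal C$ once $t$ and $\varphi$ are omitted. We call it unstable if the linearized equations have an exponentially growing solution.

Suppose circular orbits tend to a nongeodesic null circle. By Result 1 the equilibria converge on $\mathcal C$, and so do the eigenvalues of their linearizations. Instability of the null circle therefore implies instability of all but finitely many of these orbits. The argument is unchanged if the Kerr parameter varies and converges along the sequence.

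## IV. Highly relativistic solutions in Schwarzschild's background

### A. Reduced equations

In this section we put $x=M/r$, $q=\sqrt{1-2x}$ and $dy=dr/(rq)$. The metric is $-q^2dt^2+r^2(dy^2+d\Omega^2)$, and
$$r_y=qr,\qquad q_y=x,\qquad \beta\equiv\Big(\ln\frac rq\Big)_y=\frac{1-3x}{q},\qquad \beta_y=\beta^2-1+6x. \tag{11}$$
Let $\chi$ and $c$ be the arclength and the geodesic curvature of the projection of the path on the unit sphere. A prime denotes $d/d\chi$, and $\tan\psi=y'$.

On a null curve, $dt=r\,d\chi/(q\cos\psi)$. The curvature of the path in the optical metric $(r/q)^2(dy^2+d\Omega^2)$ is $qV/r$, where
$$V^2=\cos^2\psi\,\big[(\psi'-\beta)^2+c^2\cos^2\psi\big].$$
Hence $d\sigma=\sqrt{rV}\,d\chi/\cos\psi$, and $\rho=r/V$ for a static observer.

Using the null constraint inside (9) only redefines its multiplier. Variation of $t$ then makes the multiplier a constant $E$. So (8) is equivalent to $\delta\int F\,d\chi=0$ with
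$$F=\frac{2\sqrt r}{\sqrt{\cos\psi}}\big[(\psi'-\beta)^2+c^2\cos^2\psi\big]^{1/4}-\frac{Er}{q\cos\psi}. \tag{12}$$

A normal shift $\epsilon$ of the spherical curve gives $\delta(d\chi)=-c\epsilon\,d\chi$ and $\delta c=\epsilon''+(1+c^2)\epsilon$. The equations of motion are therefore
$$F_y-(F_{y'})'+(F_{y''})''=0,\qquad (F_c)''+(1+c^2)F_c=cG, \tag{13}$$
where $G=F-y'[F_{y'}-(F_{y''})']-y''F_{y''}$. The first equation implies $G'=F_c\,c'$. The Hessian of $F$ in $(y'',c)$ is nondegenerate, so (13) is a regular system. Its linearized solutions are thus tangent to families of solutions of (8).

### B. Nonequatorial circular orbits

Let $y$ and $c=\cot\theta\ne0$ be constant. With $H=\beta^2+c^2$, $A=\sqrt r\,H^{1/4}$ and $\hat E=Er/(qA)$, equations (13) read
$$\hat E=2-\frac{1+c^2}{H},\qquad q+\frac{\beta\beta_y}{H}=\hat E\beta .$$
Eliminating $\hat E$ and using (11), we find $H=6j$, where $j=3x-1$. That is,
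$$\cot^2\theta=\frac{(3x-1)(7-15x)}{1-2x},\qquad 0<j<\frac25 . \tag{14}$$
This is the known hovering family $15M/7<r<3M$ of [4]. Formula (10) gives $\gamma^2\simeq r/(\ell\sqrt{6j})$, in agreement with [8].

### C. Perturbations of the nonequatorial orbits

Let $\delta y$ and $\delta c$ be proportional to $e^{i\nu\chi}$ with $\nu\neq0$. We put
$$X=\nu^2,\qquad w=X+\beta_y,\qquad h=\frac{\beta^2}{H}=\frac{j}{2(1-2j)} .$$
We have $\delta G=F_c\,\delta c$, and on the orbit $G-cF_c=A/H$. After division by $A$, the linearization of (13) is
$$m_{11}\delta y+m_{12}\delta c=0,\qquad (1+c^2-X)(m_{12}\delta y+m_{22}\delta c)=\delta c/H. \tag{15}$$
The second-order expansion of (12) gives
$$m_{11}=\frac12+\frac{q\beta w+(1-\frac32h)w^2+\beta\beta_{yy}}{H}-\hat E(\beta^2+\beta_y)+(h-\hat E)X,$$
$$m_{12}=\frac{c}{2H}\Big(q-\frac{3\beta w}{H}\Big),\qquad m_{22}=\frac{3h-1}{2H}.$$

On the family (14) we have
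$$q\beta=-j,\qquad 4hj=2h-j,\qquad \beta_y=3h+1+\tfrac12j,\qquad 1+c^2-X=8j+2-w.$$
Consequently
$$Hm_{11}=(1-\tfrac32h)w^2+(1-7j)w+8j^2+5j,$$
$$2H^2(m_{12}^2-m_{11}m_{22})=w^2+(6h+1-\tfrac{17}2j)w-\tfrac{27}2h+\tfrac{51}4j+\tfrac{23}2j^2 .$$
The determinant of (15) vanishes when
$$\begin{aligned}w^3&+(9h-3-\tfrac{33}2j)w^2-(\tfrac{99}2h+4-\tfrac{191}4j-\tfrac{159}2j^2)w\\&+81h-\tfrac{125}2j-141j^2-92j^3=0.\end{aligned} \tag{16}$$

For the three roots $X_i=w_i-\beta_y$, Vieta's formulas give
$$\sum_i X_i=\frac{6j(1-5j)}{1-2j},\qquad \sum_{i<l}X_iX_l=81h^2-72h-7+35j+\tfrac{255}4j^2 .$$
The first sum is negative for $j>1/5$. For $j\le1/5$ we have $j/2\le h\le1/6$, so the second sum is at most $-7+\frac{23}4j+\frac{255}4j^2<0$.

In both cases some root lies outside $[0,\infty)$ and gives a growing mode. So every null circle (14) is unstable.

Consider now any sequence of circular orbits with $\gamma\to\infty$ and $a\to0$, in a compact set off the equator, the axis and the horizon. A subsequence tends to a null circle, which belongs to (14) by Result 1. Section III D then yields the following.

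**Result 2.** *For each compact subset of the region $r>2M$, $0<\theta<\pi/2$, there are $\gamma_0$ and $a_0>0$ such that every exact circular MP orbit in this subset with $\gamma>\gamma_0$ is unstable. This holds in Schwarzschild's background and in Kerr's background with $|a|<a_0$.*

## V. Highly relativistic solutions in Kerr's background

We use Boyer-Lindquist coordinates outside the horizon, with $|a|\le M$. The particle moves toward increasing $\varphi$ relative to Carter's observers, so $a<0$ describes counter-rotation. We put $\Delta=r^2-2Mr+a^2$, $dy=dr/\sqrt\Delta$ and
$$q=\frac{\sqrt\Delta}{r},\qquad K=\frac{r-M}{\sqrt\Delta},\qquad \beta_1=2q-K,\qquad \beta_2=\frac{2a}{r},\qquad \beta=\beta_1+\beta_2 .$$
The circular photon orbit is at $\beta=0$.

### A. Exact equation for perturbations of equatorial orbits

With $T=t-a\varphi$, Carter's coframe on the equator is
$$\vartheta^0=q\,dT,\qquad \vartheta^1=r\,dy,\qquad \vartheta^3=r\,d\varphi-a\,dT/r .$$
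Its connection forms are given by
$$r\omega^0{}_1=(q-\beta_1)\vartheta^0-\tfrac12\beta_2\vartheta^3,\qquad r\omega^3{}_1=q\vartheta^3+\tfrac12\beta_2\vartheta^0,\qquad r\omega^0{}_3=-\tfrac12\beta_2\vartheta^1 .$$
Let $v\sin\psi$ and $v\cos\psi$ be the radial and azimuthal velocities in this frame, and let $g=1/\gamma=\sqrt{1-v^2}$. We use the parameter $d\chi=\vartheta^3/r$, so that $y'=\tan\psi$.

In (6) we take $e_2$ purely spatial and orthogonal to the velocity. We impose
$$dT=\frac{r\,d\chi}{qv\cos\psi},\qquad d\varphi=d\chi+\frac{a\,dT}{r^2}$$
with multipliers $E$ and $J$. These are constant because $T$ and $\varphi$ are cyclic. The exact Lagrangian for $y$ and $g$ is then
$$\frac{rg-U}{v\cos\psi}+J+L\Big[\psi'-\beta_1-\beta_2\frac{1+v^2\cos2\psi}{2v\cos\psi}\Big], \tag{17}$$
where
$$L=\pm\frac{\ell}{g},\qquad U=\frac rq\Big(E-\frac{aJ}{r^2}\Big),\qquad U_y=\beta_1U+\beta_2J .$$
The sign of $L$ gives the spin orientation. Variation of $d\chi$ requires the energy function of (17) to vanish. This is a first integral, so it does not restrict modes with $\nu\ne0$.

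To second order in $\psi$, (17) equals $\Phi(y,g)+Ly''+\frac12\Theta y'^2$, where
$$\Phi=\frac{rg-U}{v}+J-L\Big(\beta_1+\beta_2\frac{1+v^2}{2v}\Big),\qquad \Theta=\frac{rg-U}{v}+L\beta_2\frac{3v^2-1}{2v}.$$
Circular orbits are determined by
$$\Phi=\Phi_g=\Phi_y=0. \tag{18}$$
At $a=0$, elimination of $E$ and $J$ reproduces Eq. (36) of [4].

For perturbations proportional to $e^{i\nu\chi}$, with $X=\nu^2$, the determinant of the two linearized equations gives
$$(LX+g\Phi_{yg})^2=g^2\Phi_{gg}\,(\Phi_{yy}+\Theta X). \tag{19}$$
This equation is exact in the spin and the velocity. We examine it along a sequence of orbits with $g\to0$ and convergent $r$. Note that $(1+v^2)/(2v)=1+O(g^4)$.

### B. Orbits away from the photon orbit

Suppose the limit of $\beta$ is nonzero. We measure $L$, $U$, $J$, $\Phi$ and $\Theta$ in units of the value of $rg$ on the orbit. Then (18) is a linear system for $L$, $U$, $J$ which remains nonsingular at $g=0$. There it gives
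$$L=-1/\beta,\qquad J=U-2,\qquad \beta U=q+\beta_y/\beta+2\beta_2 .$$
The coefficients of (19) tend to
$$g\Phi_{yg}=q-\beta_y/\beta,\qquad g^2\Phi_{gg}=2,\qquad \Theta=1-U-\beta_2/\beta,$$
$$\Phi_{yy}=q_y+q^2+\beta_{yy}/\beta-\beta_yU-2q\beta_2-\beta_1(q+\beta_y/\beta).$$
So (19) tends to
$$X^2-2BX+C=0, \tag{20}$$
where
$$B=\beta^2-2\beta_y-3\beta\beta_2,$$
$$C=3\beta_y^2-2\beta\beta_{yy}+2(\beta+\beta_2)\beta\beta_y-\beta^2(2q_y+q^2-4q\beta_2-2q\beta_1).$$

To find the signs, we introduce
$$\alpha=\tfrac12(K-q)-\tfrac14\beta_2,\qquad \kappa=\tfrac12(K-q)+\tfrac14\beta_2,\qquad z=q+\kappa .$$
These satisfy
$$4\alpha\kappa=\frac{M^2-a^2}{\Delta}\ge0,\qquad \alpha+\kappa=\frac{Mr-a^2}{r\sqrt\Delta}>0 .$$
Hence $\alpha\ge0$ and $0\le\kappa<z$. Differentiation gives $q_y=q(\alpha+\kappa)$, $\alpha_y=-\alpha(q+2\kappa)$ and $\kappa_y=-\kappa(q+2\alpha)$. Therefore
$$\beta=z-3\alpha,\qquad \beta_y=4\alpha z,\qquad \beta_{yy}=4\alpha[\alpha(z-3\kappa)-z(z+\kappa)],$$
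and
$$B=(z-9\alpha)(z+\alpha)-6\kappa\beta,$$
$$\begin{aligned}B^2-C={}&16\alpha^2z^2+8\alpha\beta(9z\kappa-z^2-9\alpha z-3\alpha\kappa)\\&+\beta^2(9\alpha^2-6\alpha z-14z\kappa-48\alpha\kappa+39\kappa^2).\end{aligned}$$

Both roots of (20) can lie in $[0,\infty)$ only if $B\ge0$ and $B^2\ge C$. We show that this never happens.

If $\beta<0$, the inequality $\kappa<z$ gives $B<-5(z-\alpha)^2-4\alpha^2<0$.

If $\beta>0$ and $B\ge0$, then $z\ge9\alpha$, so $\beta\ge2z/3\ge6\alpha$. Also $6\kappa\beta\le(z-9\alpha)(z+\alpha)\le z\beta$, so $\kappa\le z/6$. Using $39\kappa^2\le\frac{13}2z\kappa$ and dropping two nonpositive terms, we get
$$B^2-C\le\alpha\big[8z^2(2\alpha-\beta)+\beta^2(9\alpha-6z)\big]+\kappa\beta\big[72\alpha z-\beta(\tfrac{15}2z+48\alpha)\big].$$
The first bracket is negative. The second is negative at $\alpha=0$, and it is at most $(72-45-32)\alpha z<0$ for $\alpha>0$. Since $\alpha+\kappa>0$, we obtain $B^2<C$.

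Thus (20) always has a root outside $[0,\infty)$. By continuity, so does (19) for all late members of the sequence.

### C. Orbits near the photon orbit

Now let $\beta\to0$, at any rate relative to $g$, and put $\varepsilon=\max(|\beta|,g)$. In the limit $z=3\alpha>0$, so $\beta_y>0$.

The first two conditions (18) give
$$rg=Ug^2-L\beta+O(\varepsilon^3)L,\qquad J-U=O(\varepsilon^2)U+O(\varepsilon)L .$$
The third then gives $L=-\beta U/\beta_y+O(\varepsilon^2)U$. In particular $U\ne0$, and in units of $U$
$$g\Phi_{yg}=-\beta+O(\varepsilon^2),\qquad g^2\Phi_{gg}=2\beta^2/\beta_y-g^2+O(\varepsilon^3),$$
$$\Phi_{yy}=-\beta_y+O(\varepsilon),\qquad \Theta=-1+O(\varepsilon).$$
Up to coefficients of order $\varepsilon^3$, equation (19) becomes
$$(X+\beta_y)\Big[\frac{\beta^2}{\beta_y^2}(X+3\beta_y)-g^2\Big]=0. \tag{21}$$
After division by $\varepsilon^2$, a subsequence of these polynomials converges to a nonzero polynomial with the root $-\beta_y<0$. By Hurwitz's theorem, (19) has a root tending to this value.

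Every sequence of orbits with $\gamma\to\infty$ in a compact range of radii has a subsequence of the type considered in Sec. V B or Sec. V C. This proves the following.

**Result 3.** *Let $|a|\le M$. For each compact interval of radii outside the horizon there is $\gamma_0$ such that every exact equatorial circular orbit in this interval, with spin orthogonal to the plane and $\gamma>\gamma_0$, is unstable. This holds for either direction of revolution, either spin orientation and any value of $S_0/m$.*

### D. Nonequatorial circular orbits

A circular orbit is an orbit of a Killing field $\xi$. We put $N=-\xi^2$, $u=\xi/\sqrt N$ and $\dot u=\nabla_uu$. Then
$$\nabla_\mu\xi_\nu=\sqrt N\,(\varpi+\dot u\wedge u)_{\mu\nu},$$
where $\varpi$ is the vorticity tensor. The function
$$W^2\equiv\tfrac12N^2\varpi_{\mu\nu}\varpi^{\mu\nu}=\tfrac14|\nabla N|^2+\tfrac12N\,\nabla_\mu\xi_\nu\nabla^\mu\xi^\nu$$
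is smooth across $N=0$.

The spin equation requires $S$ to commute with $\varpi$ (compare [22]). Where $W\ne0$, this means $S=\pm S_0N\varpi/W$. We regard this $S$ and $P=mu+S\dot u$ as fields and define
$$\mathcal U=mu\cdot\xi+\tfrac12S^{\mu\nu}\nabla_\mu\xi_\nu=-m\sqrt N\pm S_0W/\sqrt N .$$
Using $Su=0$, the constancy of $S_0$ and $\nabla_\lambda\nabla_\mu\xi_\nu=R_{\nu\mu\lambda\rho}\xi^\rho$, we find
$$\nabla_\lambda\mathcal U=P^\nu\nabla_\lambda\xi_\nu-(\mathcal R(S)\xi)_\lambda=-\sqrt N\,\big(DP/d\tau+\mathcal R(S)u\big)_\lambda .$$
So the exact circular orbits are the critical points of $\mathcal U$. For $dN\ne0$ they are given by
$$dW=W_N\,dN,\qquad \ell=\frac{N}{|W-2NW_N|}, \tag{22}$$
with some number $W_N$. The first condition does not contain the spin. At $N=0$ it says that $W$ is stationary along the curve $N=0$ in the $(r,\theta)$ plane.

To evaluate it, we write $N=-2\Psi/\Sigma$, where $\Sigma=r^2+a^2\cos^2\theta$ and
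$$2\Psi=\big[\sin\theta\,((r^2+a^2)\xi^\varphi-a\xi^t)\big]^2-\big[\sqrt\Delta\,(\xi^t-a\xi^\varphi\sin^2\theta)\big]^2 .$$
We scale $\xi$ so that both brackets equal 1 at the point considered. Let $\partial=\partial_y+i\partial_\theta$ and
$$\zeta=r+ia\cos\theta,\qquad \mathcal K=K+i\cot\theta,\qquad b=\frac{\sqrt\Delta+a\sin\theta}{\Sigma},\qquad \Gamma=2b\zeta-\bar{\mathcal K}.$$
Direct differentiation gives
$$\partial\Psi=\Gamma,\qquad \Psi_{yy}-\Psi_{\theta\theta}=6\Sigma b^2+2b\operatorname{Re}(\zeta\mathcal K)-|\mathcal K|^2,\qquad \Psi_{y\theta}=4b\operatorname{Im}(\zeta\mathcal K).$$
With $\Delta-a^2\sin^2\theta=\Sigma-2Mr$, these combine into
$$\partial^2\Psi-3\Gamma\,\partial\Sigma/\Sigma=\Gamma\mathcal K+6M\zeta^3/\Sigma^2 .$$
On $\Psi=0$ we have $W^2=|\partial\Psi|^2/\Sigma^3$. Its derivative in the tangent direction $i\Gamma$ vanishes when
$$\operatorname{Im}\big[\bar\Gamma^2(\Sigma^2\Gamma\mathcal K+6M\zeta^3)\big]=0. \tag{23}$$

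Conversely, take a point of (23) where $\Gamma\neq0$ and the left side has nonzero gradient. The implicit function theorem continues the first condition (22) to small $N>0$. The second gives $\ell=(N/W)(1+O(N))$, which takes every small positive value.

**Result 4.** *Every nongeodesic null limit of circular MP orbits in Kerr's background lies on the curve (23). Near each regular point of this curve with $\Gamma\ne0$, exact circular orbits exist for all small $S_0/m$, at a distance $O(S_0/m)$ from it.*

At $a=0$, (23) gives the equator and the family (14). At $a=-M$, the nonequatorial part can meet the equator only at $r=4M$ and at the root $r\approx2.08M$ of $7r^2-5Mr-20M^2=0$. Substitution shows that it passes through $r\approx1.89M$, $\theta\approx40^\circ$, consistent with the range $1.89M<r<4M$ quoted in [4]. The existence of hovering orbits in Kerr's background is due to [5], which we know only through [4, 7].

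## VI. Numerical estimates

For $a=0$ and $x=M/r$, the roots of (20) are
$$\nu^2=\frac{1-10x+15x^2\pm\sqrt{-x(1-2x)(14-75x+90x^2)}}{1-2x}. \tag{24}$$
The instability is oscillatory for $r>3.54M$, and $|\operatorname{Im}\nu|\simeq\sqrt{7M/(2r)}$ at large $r$. Substitution into (24), (21) and (16) gives the following limiting growth factors, none of which depends on the spin.

| Orbit | Growth per revolution |
|---|---|
| Equatorial, $r=10M$ | about $50$ |
| Equatorial, $r=3M$ | $e^{2\pi}\approx535$ |
| Hovering, $r=9M/4$, $\theta=45^\circ$ | about $5\times10^3$ |

Result 1 also bears on the interpretation of these solutions. For an observer $n$, the ratio of the mass dipole moment to the energy is $|Sn|/|P\cdot n|$. By (7) it tends to $|k\cdot n|/|p\cdot n|$, which does not vanish as $S_0/m\to0$. So the usual test-particle condition $S_0/(mr)\ll1$ [23] does not make the dipole length small on these motions. The same feature is known for fast helices in flat spacetime [10].

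## VII. Conclusions

1. In any spacetime, the nongeodesic highly relativistic limits of MP motions under the Mathisson-Pirani condition are exactly the extremals of the pseudo-arclength. Their shape does not depend on the mass or the spin, which fix only the Lorentz factor through (10).

2. All sufficiently fast equatorial circular orbits with orthogonal spin are unstable around any Kerr black hole, including those near the photon orbits. This proves the assertion of [7] at large $\gamma$, and (19) gives the exact growth rates.

3. The fast hovering orbits are unstable around nonrotating and slowly rotating black holes. Their locus is given by (23) for all $|a|\le M$.

4. The stability of hovering orbits at large $|a|$ is not settled here. The thresholds $\gamma_0$ and $a_0$ are obtained by compactness and are not explicit.
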